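\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\D{\mathcal{D}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\R{\mathbb{R}}
\def\vf#1{\frac{\partial}{\partial #1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{First integrals and dynamical systems of second-order type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small {\bf Abstract.} We give a short proof of the theorem of Mestdag
and Crampin which brings a vector field, in the presence of an
involutive distribution, into second-order form with parameters. The
parameters and positions are first integrals, the velocities are the
derivatives of the positions along the field, and one bracket identity
shows that these functions are coordinates. One of the original
hypotheses turns out to be unnecessary. The same construction gives the
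associated global theorems, without any assumption of simple
connectivity.}

\section{Introduction}

A system of second-order equations $\ddot x^i=F^i(t,x,\dot x)$, depending
on parameters $t^p$, may be regarded as a vector field
\[
F=y^i\vf{x^i}+F^i(t,x,y)\vf{y^i};
\]
if one of the parameters, say $t^1$, is the time, a term
$\partial/\partial t^1$ has to be added. A general change of coordinates
destroys this form, so one would like an intrinsic way of recognizing it.

Mestdag and Crampin \cite{MC}, extending work of Ricardo and Respondek
\cite{RR} on mechanical control systems, found one. Their data are $F$
and an involutive distribution $\V$, which is to be spanned by the
$\partial/\partial y^i$, and their conditions concern
$\W=\V+[F,\V]$. Their proof \cite[Propositions 2, 3 and Theorem 1]{MC}
constructs the coordinate \emph{vector fields}. It first corrects a
commuting basis of $\V$ by solving an overdetermined system of partial
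differential equations, whose integrability conditions have to be
checked. It then projects $\W$ to a transversal, integrates the projected
distribution, and rescales the basis. Finally it integrates the equations
which result for the components of $F$, dealing with the constants of
integration differently in the autonomous and the time-dependent case.

In this paper we construct the coordinate \emph{functions} instead. The
required form of $F$ forces the $t^p$ to be first integrals of $\W$, the
$x^i$ to be first integrals of $\V$, and $y^i$ to be $F(x^i)$. If we take
these as definitions, we have only to check that $m=\dim M$ differentials
are independent, and this takes a few lines. The steps listed above
disappear. We use nothing but Frobenius's theorem, the straightening of a
vector field and the inverse function theorem, all of which are also used
in \cite{MC}.

The device of taking Lie derivatives as new coordinates is not ours.
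Together with the identity (\ref{key}) below, it is standard in the theory
of feedback linearization \cite{JR,Is}. Cari\~nena et al.\
\cite[Section 4.1]{CCJM} define velocities in this way for a vector field
on $\R^{2n}$, taking the independence of the resulting functions as a
requirement. Pairs consisting of a vector field and a foliation of half
the dimension of the manifold are studied in \cite{AG}. Pairs which come
from systems of ordinary differential equations without parameters are
characterized by Kry\'nski \cite[Section 2]{Kr}, by appeal to a theorem of
Yamaguchi, and by Jakubczyk and Kry\'nski (\cite[Theorem 4.5]{JK}, as
reported in \cite{JK2}). What we contribute is the observation that this
device proves the whole theorem of \cite{MC}, for which we know of no
earlier proof other than the original one, and that it proves the global
results of that paper as well.

Section~2 contains the complete proof of the main theorem; the later
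sections are not needed for it. In Section~3 we identify the connection
induced on the leaves of $\V$, and in Section~4 we deduce the global
results. The last section gives an example.

\section{Local coordinates}

Manifolds are smooth and Hausdorff, and repeated indices are summed. For
a distribution $\D$ we write $X\in\D$ when $X$ is a local section of $\D$.
A first integral of $\D$ is a function annihilated by all such $X$. A set
of first integrals is \emph{complete} if their differentials form a basis
of the annihilator of $\D$ at each point of their domain. We use the
following standard facts (see e.g.\ \cite{Lee}).
\begin{itemize}
\item Near any point, an involutive distribution has a complete set of
first integrals, and every first integral is locally a function of the
members of such a set (Frobenius).
\item Near a point where it does not vanish, a vector field is the first
coordinate field of some chart.
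\item On an $m$-dimensional manifold, $m$ functions whose differentials
are independent at a point are coordinates near that point.
\end{itemize}
If $f$ is a first integral of $\D$ and $F$ is any vector field then, by
the definition of the bracket,
\begin{equation}\label{key}
X(F(f))=-[F,X](f)\qquad\mbox{for all }X\in\D.
\end{equation}

Let $M$ be a manifold of dimension $m$, $\V$ a distribution of dimension
$n$, and $F$ a vector field. We assume throughout that $\W=\V+[F,\V]$ is a
distribution of dimension $2n$. This is the standing assumption under
which Theorem~1 of \cite{MC} is stated. If $\{V_i\}$ is a local basis of
$\V$ then $[F,a^iV_i]=a^i[F,V_i]+F(a^i)V_i$. So the $2n$ fields $V_i$,
$[F,V_i]$ span $\W$ and are therefore independent at each point. Hence,
for $V\in\V$ and $z\in M$,
\begin{equation}\label{reg}
[F,V](z)\in\V_z\quad\Longrightarrow\quad V(z)=0.
\end{equation}
The indices $i,j$ run from $1$ to $n$, and $p,q$ from $1$ to $m-2n$.

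\begin{prop}\label{coords}
Let $\V$ and $\W$ be involutive, and let $(t^p)$ be any complete set of
first integrals of $\W$ near $z$. It extends to a complete set $(t^p,x^i)$
of first integrals of $\V$ near $z$, and for any such extension the
functions
\[
t^p,\qquad x^i,\qquad y^i=F(x^i)
\]
are coordinates near $z$.
\end{prop}

\begin{proof}
Since $\V\subset\W$, the $t^p$ are independent first integrals of $\V$. By
the exchange lemma of linear algebra we can complete them, at $z$ and
hence near $z$, with $n$ members $x^i$ of any complete set for $\V$.

Suppose that $v\in T_z(M)$ is annihilated by all the $dt^p$, $dx^i$ and
$dy^i$. The first two conditions say that $v=V(z)$ for some $V\in\V$. Now
$[F,V](t^p)=0$ because $[F,V]\in\W$, while by (\ref{key})
$[F,V](x^i)=-V(y^i)$, which vanishes at $z$. Thus $[F,V](z)\in\V_z$, and
$v=0$ by (\ref{reg}). So the $m$ differentials are independent at $z$.
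\end{proof}

In these coordinates $\V$ is spanned by the $\partial/\partial y^i$, and
$\W$ by the $\partial/\partial x^i$ and $\partial/\partial y^i$. The
components of $F$ are its derivatives of the coordinate functions, so with
$F^i=F(y^i)$ we have
\begin{equation}\label{form}
F=F(t^p)\vf{t^p}+y^i\vf{x^i}+F^i(t,x,y)\vf{y^i}.
\end{equation}

\begin{thm}[Mestdag and Crampin]\label{main}
Let $\V$ and $\W$ be involutive, and let $z$ be any point of $M$.
\begin{enumerate}
\item If $F\in\W$, there are coordinates $(t^p,x^i,y^i)$ near $z$ in which
\[
F=y^i\vf{x^i}+F^i(t,x,y)\vf{y^i}.
\]
\item If $F$ is everywhere independent of $\W$ and $[F,\W]\subset\W$,
there are coordinates $(t^p,x^i,y^i)$ near $z$ in which
\[
F=\vf{t^1}+y^i\vf{x^i}+F^i(t,x,y)\vf{y^i}.
\]
\end{enumerate}
In both cases $\V$ is spanned by the $\partial/\partial y^i$, and $\W$ by
the $\partial/\partial x^i$ and $\partial/\partial y^i$.
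\end{thm}

\begin{proof}
Take a complete set $(t^p)$ of first integrals of $\W$ near $z$.

1.\ If $F\in\W$ then $F(t^p)=0$, and (\ref{form}) is the required
expression.

2.\ Since $[F,\W]\subset\W$, (\ref{key}) shows that $F(t^p)$ is a first
integral of $\W$, say $F(t^p)=\varphi^p(t)$. The $\varphi^p$ do not all
vanish at $t(z)$, because $F(z)\notin\W_z$. Straightening the vector field
$\varphi^p\,\partial/\partial t^p$ on $\R^{m-2n}$ replaces $(t^p)$ by a
complete set with $F(t^p)=\delta^p_1$. Apply Proposition~\ref{coords} to
this set; then (\ref{form}) is the required expression.
\end{proof}

In \cite{MC} the first part has the further hypothesis that
$N=\{z\in M:F(z)\in\V_z\}$ is nonempty, and the coordinates are built
around $N$. We have not needed this. Where $N$ meets our chart it is given
by $y^i=0$, as in \cite{MC}.

Some appeal to Frobenius's theorem is unavoidable, since
Theorem~\ref{main} implies it. Indeed, let $\{X_i\}$ be a basis of an
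involutive distribution on a manifold $Q$. On $Q\times\R^n$ take
$F=u^iX_i$, and let $\V$ be spanned by the $\partial/\partial u^i$. The
first part applies, and its $t^p$ form a complete set of first integrals
of the given distribution.

\section{The induced connection}

From now on $\V$ and $\W$ are involutive; we assume neither $F\in\W$ nor
$[F,\W]\subset\W$ unless we say so. We work in the coordinates of
Proposition~\ref{coords}. By (\ref{key}),
$V(F(t^p))=-[F,V](t^p)=0$ for $V\in\V$, so that locally
$F(t^p)=\varphi^p(t,x)$. It follows from (\ref{form}) that
\begin{equation}\label{bracket}
[V,F]=b^j\vf{x^j}\pmod{\V}\qquad\mbox{for}\qquad V=b^j\vf{y^j}.
\end{equation}
In particular, the $\partial/\partial y^i$ form the special basis whose
construction is the first step of the proof in \cite{MC}.

The global hypotheses of \cite{MC} refer to a connection on the leaves of
$\V$. It is defined by
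\[
\nabla_UV=S([U,[V,F]]),\qquad U,V\in\V,
\]
where $S:\W\to\V$ is the bundle map such that $S(V)=0$ and $S([V,F])=V$
for $V\in\V$.

\begin{prop}\label{flat}
The $y^i$ are affine coordinates for $\nabla$ on the leaves of $\V$:
\[
\nabla_U\left(b^j\vf{y^j}\right)=U(b^j)\vf{y^j}.
\]
In particular, $\nabla$ is flat and symmetric.
\end{prop}

\begin{proof}
By (\ref{bracket}), $S(\partial/\partial x^j)=\partial/\partial y^j$ and
$[U,[V,F]]=U(b^j)\,\partial/\partial x^j$ modulo $\V$.
\end{proof}

\section{Global properties}

Assume, as in \cite[Section 4]{MC}, that the leaves of $\V$ are the fibres
$M_q$ of a surjective submersion $\pi:M\to Q$; in particular the fibres
are connected. The global version of the definition $y^i=F(x^i)$ is the
map
\[
\Phi:M\to T(Q),\qquad \Phi(z)=\pi_*F(z).
\]
On a small enough chart of the kind given by Proposition~\ref{coords}, the
$(t^p,x^i)$ descend to coordinates on $Q$, and
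\begin{equation}\label{phi}
\Phi(t,x,y)=\varphi^p(t,x)\vf{t^p}+y^i\vf{x^i}.
\end{equation}
Moreover, $\pi_*\W_z$ is spanned by the $\partial/\partial x^i$. So the
subspaces
\[
\bar\W_q=\pi_*\W_z,\qquad A_q=\Phi(z)+\pi_*\W_z
\]
of $T_q(Q)$ are locally constant as $z$ varies in $M_q$, and therefore
depend on $q$ alone. The coordinate expressions show that $\bar\W$ is an
involutive distribution on $Q$, that $A$ is an affine subbundle of $T(Q)$
modelled on $\bar\W$, and that $\Phi:M\to A$ is a local diffeomorphism
over $Q$.

\begin{thm}\label{global}
The map $\Phi:M\to A$ is a diffeomorphism if and only if every leaf of
$\V$ is geodesically complete for $\nabla$. In that case $\Phi_*F$ is of
second-order type: its value at $a\in A$ projects to the vector $a$ on
$Q$.
\end{thm}

\begin{proof}
By Proposition~\ref{flat} and (\ref{phi}), the geodesics of $M_q$ are the
curves which $\Phi$ maps to affinely parametrized straight lines in $A_q$.
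So if $\Phi$ is a diffeomorphism the leaves are complete.

For the converse it is enough to show that $\Phi:M_q\to A_q$ is bijective.
Fix $z\in M_q$. By completeness $\exp_z$ is defined on all of $\V_z$, and
\[
\Phi(\exp_zv)=\Phi(z)+\Phi_*v.
\]
The right-hand side is an affine isomorphism $\V_z\to A_q$. Composing its
inverse with $\exp_z$ we obtain a smooth map $\sigma:A_q\to M_q$ with
$\Phi\circ\sigma=\mathrm{id}$. The image of $\sigma$ is open, because
$\sigma$ is an immersion between manifolds of the same dimension. It is
closed, because it is the fixed point set of $\sigma\circ\Phi$. Since
$M_q$ is connected, $\sigma$ is onto, and so is the inverse of $\Phi$.

Finally, if $\tau:T(Q)\to Q$ is the projection then $\tau\circ\Phi=\pi$,
whence $\tau_*\Phi_*F(z)=\pi_*F(z)=\Phi(z)$.
\end{proof}

The argument for bijectivity is the classical one for complete flat
manifolds, cf.\ \cite{AM}. There one must pass to the universal cover to
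obtain a developing map. Here $\Phi$ provides one on the leaf itself,
which is why simple connectivity need not be assumed.

\begin{cor}\label{cor}
Suppose that the leaves of $\V$ are geodesically complete.
\begin{enumerate}
\item Each leaf $L$ of $\W$ is an affine bundle over a leaf $\bar L$ of
$\bar\W$, modelled on $T(\bar L)$.
\item If $F\in\W$, or if $N$ meets every fibre of $L\to\bar L$, then
$\Phi$ identifies $L$ with $T(\bar L)$, $N\cap L$ with the zero section,
and $F|_L$ with a second-order differential equation field.
\item Let $F$ be everywhere independent of $\W$, with $[F,\W]\subset\W$,
and let the leaves of $\bar\W$ be the fibres of a surjective submersion
$\pi_2:Q\to T$. Then $F$ projects to a nowhere vanishing field $\tilde F$
on $T$. The leaves of $\langle F\rangle\oplus\W$ are the sets
$\pi^{-1}(E)$, where $E=\pi_2^{-1}(T_1)$ and $T_1$ is an orbit of
$\tilde F$. The map $\Phi$ identifies such a leaf with the 1-jet bundle
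$J^1(E)$ of $E\to T_1$, and the restriction of $F$ with a time-dependent
second-order differential equation field.
\end{enumerate}
\end{cor}

\begin{proof}
Recall that under a surjective submersion with connected fibres, the
leaves of the preimage of a foliation are the preimages of its leaves.

1.\ We have $\W=\pi_*^{-1}(\bar\W)$. So $L=\pi^{-1}(\bar L)$ for a leaf
$\bar L$ of $\bar\W$, and $\Phi$ identifies $L$ with $A|_{\bar L}$.

2.\ Either hypothesis gives $0\in A_q$, that is $A_q=\bar\W_q$, for all
$q\in\bar L$. Hence $A|_{\bar L}=T(\bar L)$ and $F$ is tangent to $L$.
Moreover, $N$ is the zero set of $\Phi$. Now apply Theorem~\ref{global}.

3.\ The fibres of $\rho=\pi_2\circ\pi$ are the leaves of $\W$. For any
function $f$ on $T$, (\ref{key}) shows that $F(f\circ\rho)$ is constant on
them. So $F$ projects to a field $\tilde F$, which has no zeros because
$F$ is independent of $\W$. Since
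$\langle F\rangle\oplus\W=\rho_*^{-1}\langle\tilde F\rangle$, its leaves
are as stated. Since $\bar\W=\ker\pi_{2*}$, we have
\[
A|_E=\{a\in T(E):\pi_{2*}a=\tilde F\}.
\]
This is $J^1(E)$, the 1-jet of a section $s$ being identified with the
vector $s_*\tilde F$. The last statement of Theorem~\ref{global} now says
that $F$ is a time-dependent second-order field, the time being the
parameter along $\tilde F$.
\end{proof}

This contains Theorems 2 and 3 of \cite{MC} and their corollaries. It also
contains Theorem~4 of that paper. If $m=2n$ then $A=T(Q)$. If $m=2n+1$ and
$T=\R$ in the third part, then $\tilde F$ has a single orbit, so that
$M\cong J^1(Q)$; when $F$ is complete the time ranges over all of $\R$.

The proofs in \cite{MC} rest on the structure theorem for integrable
almost tangent structures \cite{CT} and on its analogue for jet bundles.
We have used neither. We also see that two of the hypotheses made there
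follow from the others: the leaves of $\V$ are automatically simply
connected, and when $F\in\W$ the set $N$ is automatically a cross-section.
Geodesic completeness, on the other hand, cannot be dropped. For
$F=e^u\,\partial/\partial x$ on $\R^2$, with $\V$ spanned by
$\partial/\partial u$, the set $N$ is empty. Theorem~\ref{main} applies,
with $y=e^u$, but the image of $\Phi$ is only the half-plane $y>0$.

\section{An illustrative example}

Once the first integrals are known, the construction requires only
differentiation. Consider Euler's equations for a free rigid body, given
by
\[
F=avw\vf{u}+bwu\vf{v}+cuv\vf{w},
\]
with constants $a$, $b$ and $c\neq0$. Let $M\subset\R^3$ be the open set
where $av^2\neq bu^2$, and let $\V$ be spanned by
$V=av\,\partial/\partial u-bu\,\partial/\partial v$. The functions
\[
t=c(bu^2+av^2)-2abw^2,\qquad x=w
\]
form a complete set of first integrals of $\V$ on $M$, and $F(t)=0$. Put
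$y=F(x)=cuv$. By (\ref{key}),
\[
[F,V](t)=0,\qquad [F,V](x)=-V(y)=-c(av^2-bu^2)\neq0.
\]
So $\W=\ker dt$; it is two-dimensional and involutive, and it contains
$F$. By Proposition~\ref{coords}, $(t,x,y)$ are coordinates near each
point of $M$. Since $F(y)=cw(av^2+bu^2)=x(t+2abx^2)$, we find
\[
F=y\vf{x}+(tx+2abx^3)\vf{y}.
\]
This is the familiar reduction of Euler's equations to Duffing's equation
$\ddot x=tx+2abx^3$, in which $t$ is a parameter.

\begin{thebibliography}{99}

\bibitem{AG} A.\ Agrachev and R.\ Gamkrelidze, Vector fields on
$n$-foliated $2n$-dimensional manifolds, J.\ Math.\ Sci.\ 135 (2006)
3093--3108.

\bibitem{AM} L.\ Auslander and L.\ Markus, Holonomy of flat affinely
connected manifolds, Ann.\ of Math.\ 62 (1955) 139--151.

\bibitem{CCJM} J.\,F.\ Cari\~nena, J.\ Clemente-Gallardo, J.\,A.\
Jover-Galtier and G.\ Marmo, Tangent bundle geometry from dynamics:\
application to the Kepler problem, arXiv:1612.07484.

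\bibitem{CT} M.\ Crampin and G.\ Thompson, Affine bundles and integrable
almost tangent structures, Math.\ Proc.\ Camb.\ Phil.\ Soc.\ 98 (1985)
61--71.

\bibitem{Is} A.\ Isidori, Nonlinear Control Systems, 3rd edition, Springer
1995.

\bibitem{JK} B.\ Jakubczyk and W.\ Kry\'nski, Vector fields with
distributions and invariants of ODEs, J.\ Geom.\ Mech.\ 5 (2013) 85--129.

\bibitem{JK2} B.\ Jakubczyk and W.\ Kry\'nski, Conjugate points of dynamic
pairs and control systems, arXiv:2310.08933.

\bibitem{JR} B.\ Jakubczyk and W.\ Respondek, On linearization of control
systems, Bull.\ Acad.\ Polon.\ Sci.\ S\'er.\ Sci.\ Math.\ 28 (1980)
517--522.

\bibitem{Kr} W.\ Kry\'nski, On contact equivalence of systems of ordinary
differential equations, arXiv:0712.1455.

\bibitem{Lee} J.\,M.\ Lee, Introduction to Smooth Manifolds, 2nd edition,
Springer 2013.

\bibitem{MC} T.\ Mestdag and M.\ Crampin, Involutive distributions and
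dynamical systems of second-order type, arXiv:1103.2935.

\bibitem{RR} S.\ Ricardo and W.\ Respondek, When is a control system
mechanical?, J.\ Geom.\ Mech.\ 2 (2010) 265--302.

\end{thebibliography}

\end{document}
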